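\documentclass[reqno]{amsart}
\usepackage{amsfonts}

\newcommand{\oi}{[0,1]}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Invariant measures via a shear]{Invariant measures in free MV-algebras\\
via a shear of the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphisms of the free MV-algebra on $n$ generators act on the cube $\oi^n$ as piecewise-linear homeomorphisms with integer coefficients. Panti proved that, for $n\ge2$, an invariant probability measure that vanishes on rational polyhedra of lower dimension must be the Lebesgue measure. We give a short proof of this theorem. An explicit sequence of such homeomorphisms converges, off finitely many hyperplanes, to a shear of the torus, and this forces all nontrivial Fourier coefficients of the measure to vanish. The argument treats all $n\ge2$ at once, and needs neither disintegration of measures nor any theorem of ergodic theory.
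\end{abstract}

\keywords{MV-algebra, invariant state, McNaughton homeomorphism, Fourier coefficient}

\thanks{\emph{2020 Math.~Subj.~Class.}: 06D35; 37A05}

\maketitle

\section{Preliminaries}

An \newword{MV-algebra} is a member of the variety generated by the real interval $\oi$ with the operations $a\oplus b=\min(1,a+b)$, $\neg a=1-a$ and the constant $0$. These algebras are the algebraic counterpart of \L ukasiewicz infinite-valued logic; our reference for them is~\cite{CDM}. We deal only with the free algebra $\Free_n$ on $n$ generators.

A \newword{McNaughton function} is a continuous $f:\oi^n\to\oi$ that agrees at each point with some member of a fixed finite set of affine polynomials with integer coefficients. McNaughton's theorem~\cite[Theorem~9.1.5]{CDM} identifies $\Free_n$ with the algebra of all these functions, under pointwise operations. A \newword{McNaughton homeomorphism} is a bijection $S$ of the cube such that the components of $S$ and of $S^{-1}$ are McNaughton functions. These maps form a group, and the automorphisms of $\Free_n$ are the substitutions $f\mapsto f\circ S$. The group contains the permutations of the coordinates and the flips $x_i\mapsto1-x_i$. A McNaughton homeomorphism of the square gives one of $\oi^n$, for any $n\ge2$, by acting on the first two coordinates and fixing the others; we use the same letter for both.

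Let $\mu$ be a Borel measure on $\oi^n$ and $f\in\Free_n$. We put $\mu(f)=\int f\,d\mu$ and $\supp f=\{f>0\}$, and we denote by $k.f=\min(1,kf)$ the $\oplus$-sum of $k$ copies of $f$. Monotone convergence gives
\begin{equation}\label{eq:supp}
\sup_k\mu(k.f)=\mu(\supp f).
\end{equation}
The family of supports is closed under finite intersections, and contains the cube and the sets $\{x_i>r\}$ for rational $r$. By~\eqref{eq:supp} and the $\pi$--$\lambda$ theorem, a finite measure is therefore determined by its values on $\Free_n$.

\section{The main result}

The following notions are taken from~\cite[\S2]{PantiInv}.

\begin{definition}
A Borel measure $\mu$ on $\oi^n$ is \newword{automorphism-invariant} if $\mu(\sigma(f))=\mu(f)$ for all $f\in\Free_n$ and all automorphisms $\sigma$. An element $f$ is \newword{pseudotrue} if $g=0$ is the only solution of $f\land g=0$ in $\Free_n$, and $\mu$ \newword{detects pseudotruths} if $\sup_k\mu(k.f)=1$ whenever $f$ is pseudotrue. A sequence of measures $\mu^n$ on the cubes $\oi^n$ is \newword{coherent} if each $\mu^n$ is the image of $\mu^{n+1}$ under the map that forgets the last coordinate.
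\end{definition}

We write $\lambda^n$ for the Lebesgue measure on $\oi^n$. Mundici~\cite{Mundici} showed that it is automorphism-invariant, and Panti characterized it as follows.

\begin{theorem}[Panti~\cite{PantiInv}]\label{main}
Suppose that, for each $n\ge1$, the Borel measure $\mu^n$ on $\oi^n$ is automorphism-invariant and detects pseudotruths. Then $\mu^n=\lambda^n$ for all $n\ge2$. If the sequence is coherent, the equality holds for $n=1$ too.
\end{theorem}

We shall use the hypotheses on $\mu=\mu^n$ through two immediate consequences:
\begin{itemize}
\item[(A)] $\mu$ is a probability measure, and every rational hyperplane is $\mu$-null;
\item[(B)] every McNaughton homeomorphism preserves $\mu$.
\end{itemize}
Indeed, any $f$ with dense support is pseudotrue, by continuity, so that $\mu(\supp f)=1$ by~\eqref{eq:supp}. We get (A) by taking first $f=1$ and then $f=\min(1,\abs{\ell})$, where $\ell$ is a nonconstant affine polynomial with integer coefficients. Property (B) holds because $\mu$ and its image under a McNaughton homeomorphism agree on $\Free_n$.

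The only earlier proof of Theorem~\ref{main} known to us is the original one. (Marra~\cite{Marra} characterizes the Lebesgue integral in a different way, by its values on bases.) In~\cite{PantiInv} two families of homeomorphisms are conjugated to twists of a disk, and $\mu^2$ is disintegrated along concentric squares and again along concentric rhombi. Unique ergodicity of irrational rotations identifies the conditional measures. This gives local translation invariance on a central rhombus, which is then spread over the square by a countable tiling. A third disintegration handles $n>2$.

Panti mentions that his work was prompted by the rigidity of the torus under $\SL_2\Zbb$, which he learned from Liverani and Ledrappier. Our contribution is to turn that analogy into a reduction. Read on the square, the toral shear $(x,y)\mapsto(x,x+y\bmod1)$ is discontinuous, and so comes from no automorphism of $\Free_2$. We show in \S\ref{sec:square} that it is nevertheless a pointwise limit of McNaughton homeomorphisms outside five segments. What remains is a few lines of Fourier analysis, given in full in \S\ref{sec:proof}. That last step is the classical averaging behind Wiener's lemma, and its use on the torus is well known; see~\cite{Burger}, and~\cite{Dani}, \cite{BFLM} for stronger rigidity theorems.

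\section{The construction on the square}\label{sec:square}

The maps $R_k$ below slide points along concentric triangles. The first of them is the map $R_1$ introduced by Panti in~\cite[\S\S3,~5]{PantiBer} to build Bernoulli automorphisms, and similar slides in other polygons occur in symplectic topology~\cite{Schmitz}. The point here is to let the central triangle, which is rotated rigidly, grow until it exhausts half of the square. We write $\{u\}$ for the fractional part of a real number $u$.

\begin{lemma}\label{shear}
There are McNaughton homeomorphisms $S_1,S_2,\ldots$ of $\oi^2$ with the following property: if $0<x,y<1$ and $x+y\ne1$, then
$$
S_k(x,y)=\bigl(x,\{x+y\}\bigr)\qquad\text{for all sufficiently large $k$.}
$$
\end{lemma}

\begin{proof}
Let $\Delta$ be the half of the square where $x+y\le1$. Setting $z=1-x-y$, we regard it as the equilateral triangle of all $(x,y,z)\in\Rbb^3$ with nonnegative entries of sum $1$, and we take its side as the unit of length. It is partitioned by the sets
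$$
L_t=\bigl\{(x,y,z)\in\Delta:\min(x,y,z)=t\bigr\},\qquad 0\le t\le1/3.
$$
Each $L_t$ is the boundary of a triangle of side $1-3t$ (a point if $t=1/3$), which we orient by listing its vertices in the order
$$
(1-2t,t,t),\qquad(t,1-2t,t),\qquad(t,t,1-2t).
$$
The rotation $\rho(x,y,z)=(z,x,y)$ slides every point of $L_t$ forward along $L_t$ by one full side. Define $R_k:\Delta\to\Delta$ by sliding every point of $L_t$ forward along $L_t$ by the length
$$
s=\min(kt,\,1-3t).
$$
Then $R_k$ is a bijection that commutes with $\rho$. It is the identity on the boundary $L_0$, and it equals $\rho$ wherever $t\ge1/(k+3)$.

Let us compute $R_k$ on the closed sector $\Sigma\subset\Delta$ where $z$ is a least coordinate. A point $p=(x,y,z)\in\Sigma$ lies on the first side of $L_z$, at distance $x-z$ from the next vertex. Since $s$ is at most one side, $p$ turns at most one corner. Hence
\begin{gather*}
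R_k(p)=p+a\,(-1,1,0)+(s-a)\,(0,-1,1),\\
\text{where}\quad s=\min(kz,\,1-3z)\quad\text{and}\quad a=\min(s,\,x-z).
\end{gather*}
This expression is continuous and piecewise linear with integer coefficients. The closed sets $\Sigma,\rho\Sigma,\rho^2\Sigma$ cover $\Delta$ and $R_k$ commutes with $\rho$, so $R_k$ has the same properties on all of $\Delta$. So does the backward slide $R_k^{-1}$, which is the conjugate of $R_k$ by the exchange of $x$ and $y$.

We now drop the coordinate $z$. Let $J(x,y)=(1-x,1-y)$, and extend $R_k$ to the other half $J\Delta$ of the square as $JR_kJ$. Both definitions give the identity on the common side, so we obtain a McNaughton homeomorphism of $\oi^2$. Every interior point of $\Delta$ has $t>0$. Therefore, given $(x,y)$ as in the statement, for all large $k$ we have
$$
R_k(x,y)=\begin{cases}
\rho(x,y)=(1-x-y,\,x), & \text{if $x+y<1$;}\\
J\rho J(x,y)=(2-x-y,\,x), & \text{if $x+y>1$.}
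\end{cases}
$$
It suffices to let $S_k$ be $R_k$ followed by the symmetry $(u,v)\mapsto(v,1-u)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Fix $n\ge2$ and let $\mu=\mu^n$. Write $e(u)=\exp(2\pi iu)$ and
$$
\hat\mu(m)=\int e(m\cdot x)\,d\mu(x),\qquad m=(m_1,\ldots,m_n)\in\Zbb^n.
$$
By (A), $\mu$-almost every $x$ has only irrational coordinates and satisfies $x_1+x_2\ne1$. At such a point Lemma~\ref{shear} gives $e(m\cdot S_kx)=e(m\cdot x+m_2x_1)$ for all large $k$. By (B) and dominated convergence,
$$
\hat\mu(m)=\lim_{k\to\infty}\int e(m\cdot S_kx)\,d\mu(x)
=\hat\mu(m_1+m_2,m_2,\ldots,m_n).
$$
Iterating this identity and averaging, we find for every $N\ge1$ that
$$
\hat\mu(m)=\int e(m\cdot x)\,\Biggl[\frac1N\sum_{j=0}^{N-1}e(m_2x_1)^j\Biggr]\,d\mu(x).
$$
Suppose $m_2\ne0$. When $x_1$ is irrational, the ratio $e(m_2x_1)$ of the geometric sum differs from $1$, so the bracket tends to $0$ as $N\to\infty$. The bracket is bounded by $1$ in modulus, and dominated convergence yields $\hat\mu(m)=0$. Since $\mu$ is invariant under permutations of the coordinates, $\hat\mu(m)=0$ for every $m\ne0$.

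Thus the probability measures $\mu$ and $\lambda^n$ have the same Fourier coefficients. Both are carried by $[0,1)^n$, which as a Borel space is the torus $\Rbb^n/\Zbb^n$. Trigonometric polynomials are uniformly dense in the continuous functions on the torus, and hence $\mu=\lambda^n$.

Finally, in a coherent sequence $\mu^1$ is the first marginal of $\mu^2=\lambda^2$, that is, $\lambda^1$. The theorem is proved.\qed

\medskip

We close with a by-product, which is not needed above: Lemma~\ref{shear} also allows one to weaken~(A).

\begin{proposition}
Let $n\ge2$, and let $\mu$ be an automorphism-invariant Borel probability measure on $\oi^n$. If $\mu$ vanishes on the boundary of the cube and at each rational point, then $\mu=\lambda^n$.
\end{proposition}

\begin{proof}
For $r\in\Qbb$ and an integer $j\ge0$, set
$$
B_{r,j}=\bigl\{x\in(0,1)^n:x_1\notin\Qbb\text{ and }x_2\equiv r+jx_1\pmod1\bigr\}.
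$$
If $x\in B_{r,j}$ then $x_1+x_2$ is irrational, and Lemma~\ref{shear} shows that $S_kx\in B_{r,j+1}$ for all large $k$. Fatou's lemma and (B) give
$$
\mu(B_{r,j})\le\liminf_k\mu(S_k^{-1}B_{r,j+1})=\mu(B_{r,j+1}).
$$
For fixed $r$ the sets $B_{r,j}$ are pairwise disjoint, so all of them are null.

Taking $j=0$ and permuting the coordinates, we see that the interior points with both a rational and an irrational coordinate form a null set. By our assumptions, almost every point then has only irrational coordinates. Taking $r=0$ and $j=1$, we get $x_1\ne x_2$ almost everywhere, and flipping $x_2$ turns this into $x_1+x_2\ne1$. The proof of Theorem~\ref{main} uses no other null sets, and so applies unchanged.
\end{proof}

\end{document}
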